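\documentclass[doublecol]{epl2}

\usepackage{amsmath,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Cascade capacity controls non-Gaussian energy fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Assuming independent modes, Bertin and Holdsworth predicted that the total energy of a cascade with temperatures $T_q\sim q^{-\alpha}$ has non-Gaussian, $1/f^{\alpha}$ statistics for $\alpha>1/2$. We remove this assumption for cascades in which pairs of modes exchange random fractions of their energies, with any non-degenerate exchange rule. For a chain with arbitrary couplings we prove that the variance is comparable to the mean energy, in units of the forcing temperature, and that fluctuations become Gaussian if and only if the mean diverges. The transition therefore lies at $\alpha=1$. The predicted Gumbel point is Gaussian, and the limit law beyond it does not belong to the $1/f$ family. In $d$ dimensions, with local or shell couplings, the limit is non-Gaussian exactly when the spectral exponent exceeds $d$. For the non-linear stochastic model of Bertin and Holdsworth we prove that fluctuations stay non-Gaussian for every $\alpha>0$.}

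\begin{document}

\maketitle

\section{Introduction}

Global quantities in dissipative systems often have skewed distributions, although they are sums over very many degrees of freedom. Examples come from confined turbulence, Burgers flow and granular gases, and the data are frequently close to a generalized Gumbel law \cite{BHP,Noullez,Brey}. The Gumbel law is the case $\alpha=1$ of the $1/f^{\alpha}$ laws, which describe sums of independent exponential variables with means $q^{-\alpha}$ \cite{Antal}. Bertin and Holdsworth \cite{BH} connected this family with dissipation. They modeled a cascade by diffusion in wavenumber, with a coefficient proportional to $q^{1+\alpha}$, which for $\alpha>0$ gives mode $q$ a temperature $T_q\sim q^{-\alpha}$. Taking the modes to be independent and exponentially distributed, they found a Gaussian total energy for $\alpha\le\frac12$ and the $1/f^{\alpha}$ law for $\alpha>\frac12$. They also proposed a heuristic upper critical dimension $\alpha+\frac12$, and observed a similar crossover in simulations of a stochastic model.

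Independence is exact in some specially constructed cascades \cite{Bertin05,Dauchot}, but a current normally creates weak long-range correlations \cite{Spohn}. These are well documented in homogeneous chains, for the Kipnis-Marchioro-Presutti (KMP) model \cite{KMP,BGL,DFG} and for the random average process \cite{DK}. In the KMP chain they multiply the variance of the total energy by a finite factor. To our knowledge, their effect on the transition of Ref.~\cite{BH} has not been determined.

We show that in a cascade the correction to the variance can be a divergent factor, and that it moves the transition. The deciding quantity is the stored energy $\sum_q T_q$, called the capacity in wave turbulence \cite{ZLF,Connaughton}, in place of the sum $\sum_qT_q^2$ that governs independent modes. The next section defines a class of dynamics that realizes the diffusion equation of Ref.~\cite{BH} on average. The third derives fluctuation bounds valid on every network of modes. The fourth uses them to locate the transition, first on chains and then in any dimension. The fifth treats the stochastic model of Ref.~\cite{BH}, and we close with a discussion. No closure approximation is made.

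\section{A generic exchange model}

Take a finite set $\Lambda$ of modes with energies $\ve_i\ge0$, forming a connected network with symmetric couplings $c_{ij}\ge0$. Two virtual modes represent the outside world. One is a reservoir at temperature $T_0$, linked to mode $1$ with coupling $r>0$. The other is a sink at temperature zero, linked to mode $i$ with coupling $\nu_i\ge0$, the $\nu_i$ being not all zero. We set $T_0=1$. Sums over $i$ or $l$ run over $\Lambda$, while sums over neighbors $j$ or over links $\{i,j\}$ include the virtual modes.

An exchange rule is a random pair $(A,B)\in[0,1]^2$ with the same law as $(B,A)$. Let $a$ be the mean of $A$. Each link carries a Poisson clock of rate $c_{ij}/a$. When it rings, a fresh pair $(A,B)$ is drawn and
\begin{equation}\label{rule}
\begin{split}
\ve_i&\to(1-A)\ve_i+B\ve_j,\\
\ve_j&\to A\ve_i+(1-B)\ve_j .
\end{split}
\end{equation}
The sink enters each exchange with zero energy, and the reservoir with a fresh exponential energy $X$ of mean $1$. We assume only that the events $A\ne B$ and $0<A<1$ both have positive probability. An overbar will denote the average over one exchange divided by $a$, so that $\overline A=\overline B=1$. The assumption then reads $b'<b<1$, where $b=\overline{A^2}$ and $b'=\overline{AB}$. We shall use the positive constants
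\begin{equation}
\rho=\frac{b-b'}{1-b},\qquad \kappa=\min(\rho,\,2b-b').
\end{equation}
The KMP rule has $A$ uniform and $B=1-A$, giving $b=\frac23$, $b'=\frac13$ and $\rho=\kappa=1$. Its equilibrium state consists of independent exponential modes. The random average rule, in which one mode gives a random fraction of its energy to the other, is also included. We do not require detailed balance or a factorized equilibrium.

The steady-state temperatures $T_i=\la\ve_i\ra$ satisfy
\begin{equation}\label{mean}
\sum_j c_{ij}(T_j-T_i)=0 ,
\end{equation}
and the injected flux is $J=r(1-T_1)$. For a chain with $c_{q,q+1}=q^{1+\alpha}$, Eq.~(\ref{mean}) is the lattice form of the stationary diffusion equation of Ref.~\cite{BH}, whatever the rule.

Define $(Lf)_i=\sum_jc_{ij}(f_j-f_i)$, with $f$ set to zero on the virtual modes. The symmetric matrix $L$ generates a random walk absorbed at these modes, with Green function $G=(-L)^{-1}$. The temperature $T_i$ is the probability that the walk from $i$ ends in the reservoir, so $0\le T_i\le T_1\le1$. Let $p_i(s)$ be its survival probability, $\theta_i=\int_0^\infty p_i\,ds=\sum_lG_{il}$ its mean lifetime, and $\theta=\max_i\theta_i$. Put $r_1=r$, $r_i=0$ for $i\ne1$, and
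\begin{equation}
g_i=\sum_jc_{ij}(T_i-T_j)^2 .
\end{equation}
Eq.~(\ref{mean}) gives $(LT)_i=-r_i$ and $(LT^2)_i=g_i-r_i$. Hence
\begin{equation}\label{green}
\sum_lG_{il}r_l=T_i,\qquad \sum_lG_{il}g_l=T_i-T_i^2 .
\end{equation}
Summation by parts gives $\sum_{\{i,j\}}c_{ij}(T_i-T_j)^2=J$, so that $\sum_ig_i\le2J$.

Let $\sigma^2$ be the steady-state variance of $E=\sum_i\ve_i$, and let $x=(E-\la E\ra)/\sigma$. We shall prove that on every network
\begin{gather}
\frac{\kappa\,\la E\ra^2}{\la E\ra+4\theta J}\le\sigma^2\le C\la E\ra,\label{var}\\
\big|\la e^{\mathrm ikx}\ra-e^{-k^2/2}\big|\le\frac{C(k^2+|k|^3)}{\sigma},\label{clt}\\
|\la x^3\ra|\le C/\sigma .\label{skew}
\end{gather}
Here and in the next section, $C$ denotes constants that depend on the exchange rule alone.

\section{Fluctuations of the total energy}

We follow the dynamics backwards from time $0$. This is the usual duality for linear systems \cite{LS}, and martingales have long been used for the random average process \cite{FF}. The step that makes our bounds independent of the network is the estimate (\ref{lip}) below.

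As the updates are linear, we can define the fraction $u_i(s)\in[0,1]$ of the energy held by mode $i$ at time $-s$ that is still in the system at time $0$. Initially $u_i(0)=1$. As $s$ increases, each ring acts as
\begin{equation}\label{dual}
\begin{split}
u_i&\to u_i+A(u_j-u_i),\\
u_j&\to u_j+B(u_i-u_j),
\end{split}
\end{equation}
except that $u$ stays zero on the virtual modes. Thus $u$ is a Markov process with drift $Lu$, and $\la u_i(s)\ra=p_i(s)$.

Let $S(s)$ be the part of $E$ injected after time $-s$. It jumps by $BXu_1$ at each ring of the reservoir link. Since $E=S(s)+\sum_iu_i(s)\ve_i(-s)$ and $u\to0$, the steady-state energy is $S(\infty)$. The quantity $\max_iu_i$ never increases and its mean decays exponentially. Consequently all the sums over rings and all the time integrals below have finite moments of every order. Integrals without limits run over $0<s<\infty$.

Consider
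\begin{equation}
M(s)=S(s)+\sum_iT_iu_i(s)-\la E\ra ,
\end{equation}
which goes from $0$ to $M_\infty=E-\la E\ra$. A ring of the link $\{i,j\}$, with $i\in\Lambda$, changes it by
\begin{equation}\label{xi}
\xi=(u_i-u_j)(BX_jT_j-AT_i),
\end{equation}
where $X_j=X$ for the reservoir and $X_j=1$ otherwise. The drift of $M$ is $\sum_iu_i\sum_jc_{ij}(T_j-T_i)=0$, so $M$ is a martingale. Therefore $\sigma^2=\la V_\infty\ra$, where $V(0)=0$ and $\dot V=\sum_{\{i,j\}}c_{ij}\overline{\xi^2}$. Expanding the square, with $\la X^2\ra=2$, gives
\begin{equation}\label{Vdot}
\dot V=(b-b')\,Q+b'K+(2b-b')\,ru_1^2 ,
\end{equation}
where
\begin{gather*}
Q=\sum_iT_i^2\gamma_i,\qquad \gamma_i=\sum_jc_{ij}(u_i-u_j)^2,\\
K=\sum_{\{i,j\}}c_{ij}(T_i-T_j)^2(u_i-u_j)^2 .
\end{gather*}

By Eq.~(\ref{dual}), the drift of $u_i^2$ is $(Lu^2)_i-(1-b)\gamma_i$. Multiply by fixed weights $\psi_i$, sum, and integrate over time, starting $u$ from any $v\in[0,1]^\Lambda$. As $L$ is symmetric,
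\begin{multline}\label{ito}
(1-b)\Big\la\int\sum_i\psi_i\gamma_i\,ds\Big\ra_{v}\\
=\sum_i\psi_iv_i^2+\Big\la\int\sum_i(L\psi)_iu_i^2\,ds\Big\ra_{v}.
\end{multline}
The choice $\psi=T^2$ eliminates $Q$ from the function $W(v)=\la V_\infty\ra_v$:
\begin{gather}
W(v)=\rho\sum_iT_i^2v_i^2+\Big\la\int\Phi(u)\,ds\Big\ra_v,\label{W}\\
\Phi=\rho\sum_ig_iu_i^2+b'K+(2b-b'-\rho)\,ru_1^2 .\nonumber
\end{gather}
The variance is $\sigma^2=W(1,\dots,1)$. For the KMP rule, the first term of Eq.~(\ref{W}) is then the variance of independent modes, and the second is a positive correction to it.

On $[0,1]^\Lambda$ we have $|\partial\Phi/\partial u_i|\le C(g_i+r_i)$. Run two copies of $u$, from $v$ and $v'$, with the same rings. The map (\ref{dual}) is linear with non-negative coefficients, so
\[
\int\la|u_i-u_i'|\ra\,ds\le\sum_lG_{il}|v_l-v_l'| .
\]
Inserting this in Eq.~(\ref{W}) and using Eq.~(\ref{green}), we obtain
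\begin{equation}\label{lip}
|W(v)-W(v')|\le C\sum_iT_i\,|v_i-v_i'| .
\end{equation}
Since $W(0)=0$, the upper bound in (\ref{var}) follows.

For the lower bound, note that $\dot V\ge\kappa[(1-b)Q+ru_1^2]$. Eq.~(\ref{ito}) with $\psi=T^2$, together with $\la u_i^2\ra\ge p_i^2$, then gives
\begin{equation}\label{low}
\sigma^2\ge\kappa\Big[\sum_iT_i^2+\sum_ig_i\int p_i^2\,ds\Big].
\end{equation}
By the Markov property of the walk, $\int_s^\infty p_i\le\theta p_i(s)$. Multiplying by $p_i(s)$ and integrating yields
\begin{equation}\label{p2}
\int p_i^2\,ds\ge\frac{\theta_i^2}{2\theta}.
\end{equation}
Write $Z=\sum_iT_i^2\le\la E\ra$. Eq.~(\ref{green}) gives $\sum_ig_i\theta_i=\la E\ra-Z$. Using $\sum_ig_i\le2J$ and the Cauchy-Schwarz inequality twice,
\[
\frac{\sigma^2}{\kappa}\ge Z+\frac{(\la E\ra-Z)^2}{4\theta J}\ge\frac{\la E\ra^2}{Z+4\theta J},
\]
which completes the proof of (\ref{var}).

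We next bound the fluctuations of $V_\infty$. The process $V(s)+W(u(s))$ is a martingale going from $\sigma^2$ to $V_\infty$, and its jumps are the jumps $\Delta W$ of $W(u)$. By (\ref{lip}), a ring of $\{i,j\}$ gives
\begin{equation}\label{dW}
|\Delta W|\le C\,|u_i-u_j|\sum_{l\in\{i,j\}\cap\Lambda}T_l .
\end{equation}
Summing the squares over all rings,
\begin{equation}\label{conc}
\la(V_\infty-\sigma^2)^2\ra\le C\Big\la\int Q\,ds\Big\ra\le C\sigma^2 .
\end{equation}

The Gaussian bound now follows as in the martingale central limit theorem \cite{HH}. The process
\[
Y=\exp\big[\mathrm ikM-\tfrac12k^2(\sigma^2-V)_+\big]
\]
starts from $e^{-k^2\sigma^2/2}$ and has modulus at most $1$. Its drift is $Y$ multiplied by
\[
\sum_{\{i,j\}}c_{ij}\,\overline{(e^{\mathrm ik\xi}-1-\mathrm ik\xi)}+\tfrac12k^2\dot V\,\mathbf 1_{V<\sigma^2}.
\]
Eq.~(\ref{xi}) gives $\sum c_{ij}\overline{|\xi|^3}\le C(Q+ru_1^2)\le C\dot V$. By Taylor's formula, the drift therefore has modulus at most $\frac12k^2\dot V\mathbf 1_{V\ge\sigma^2}+C|k|^3\dot V$. Also, $Y_\infty$ differs from $e^{\mathrm ikM_\infty}$ by at most $\frac12k^2(\sigma^2-V_\infty)_+$. Adding the two errors,
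\[
\big|\la e^{\mathrm ikM_\infty}\ra-e^{-k^2\sigma^2/2}\big|\le\tfrac12k^2\la|V_\infty-\sigma^2|\ra+C|k|^3\sigma^2 .
\]
Using (\ref{conc}) and replacing $k$ by $k/\sigma$ proves (\ref{clt}).

Similarly, the drift of $M^3$ is $3M\dot V+\sum c_{ij}\overline{\xi^3}$. Since $M$ is a martingale, this gives
\begin{equation}\label{third}
\la M_\infty^3\ra=3\la M_\infty(V_\infty-\sigma^2)\ra+\Big\la\sum_{\rm rings}\xi^3\Big\ra .
\end{equation}
Both terms are at most $C\sigma^2$ in modulus, the first by (\ref{conc}). This proves (\ref{skew}).

The third moment can also be bounded below when $T_1$ is small, that is, at weak coupling to the reservoir. The first term of Eq.~(\ref{third}) equals $3\la\sum_{\rm rings}\xi\,\Delta W\ra$. By (\ref{xi}) and (\ref{dW}), the links other than the reservoir link contribute $O(\la\int Q\,ds\ra)$ to both terms. On the reservoir link, $\overline{|\xi\Delta W|}\le CT_1u_1^2$ and $\overline{\xi^3}=[6\overline{B^3}+O(T_1)]u_1^3$. Now $Q\le T_1\sum_iT_i\gamma_i$, and Eq.~(\ref{ito}) with $\psi=T$ reads
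\[
\Big\la\int\Big[(1-b)\sum_iT_i\gamma_i+ru_1^2\Big]ds\Big\ra=\la E\ra .
\]
Hence $\la M_\infty^3\ra=6\overline{B^3}\,r\int\la u_1^3\ra\,ds+O(T_1\la E\ra)$. By (\ref{p2}),
\[
\int\la u_1^3\ra\,ds\ge\int p_1^3\,ds\ge\frac{(\int p_1^2\,ds)^2}{\theta_1}\ge\frac{\theta_1^3}{4\theta^2}.
\]
Since $r\theta_1=\la E\ra$ by Eq.~(\ref{green}), we conclude that
\begin{equation}\label{skewlow}
\la M_\infty^3\ra\ge\Big[\tfrac32\overline{B^3}\,(\theta_1/\theta)^2-CT_1\Big]\la E\ra .
\end{equation}

\section{The transition in scale-invariant cascades}

We begin with a chain $q=1,\dots,q_0$, with arbitrary positive couplings between nearest neighbors and any non-decreasing damping $\nu_q$. This includes dissipation at the last mode and viscous damping.

Let $\theta_q^\circ\ge\theta_q$ be the mean lifetime of the walk when the reservoir link is removed. In Eq.~(\ref{mean}) that link acts as a source of strength $J$ at mode $1$, so $\la E\ra=J\theta_1^\circ$. Start two walks from $1$ and from $q$, and let them move independently until they meet, and together afterwards. The first never overtakes the second, so it is damped no more strongly, and $\theta_q^\circ\le\theta_1^\circ$. Thus $\theta J\le\la E\ra$, and (\ref{var}) becomes
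\begin{equation}\label{chain}
\frac{\kappa}{5}\,\la E\ra\le\sigma^2\le C\la E\ra .
\end{equation}
For the KMP rule the two constants can be taken as $\frac15$ and $\frac43$. The second follows from Eqs.~(\ref{W}) and (\ref{green}), because $K\le\sum_ig_iu_i^2\le\sum_ig_iu_i$.

This leads to our central result. \emph{For a fixed rule and any sequence of such chains, $x$ tends to a standard Gaussian if and only if $\la E\ra\to\infty$.} Sufficiency follows from (\ref{chain}) and (\ref{clt}). Conversely, $E\ge0$ implies $x\ge-(5\la E\ra/\kappa)^{1/2}$, which excludes a Gaussian limit along any subsequence with bounded mean.

Moreover $\theta_1/\theta\ge J/r=1-T_1$. By (\ref{skew}), (\ref{skewlow}) and (\ref{chain}),
\begin{equation}\label{rate}
C^{-1}\la E\ra^{-1/2}\le\la x^3\ra\le C\la E\ra^{-1/2}.
\end{equation}
The upper bound always holds for $|\la x^3\ra|$. The lower bound holds when $T_1$ is below a positive constant fixed by the rule.

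Now take the cascade of Ref.~\cite{BH}, with $c_{q,q+1}=q^{1+\alpha}$ and a damping $\nu\ge q_0^{1+\alpha}$ at $q_0$ only. The solution of Eq.~(\ref{mean}) is $T_q=JR_q$, where
\[
R_q=\frac1\nu+\sum_{n=q}^{q_0-1}\frac1{n^{1+\alpha}},\qquad J=\frac{1}{r^{-1}+R_1}.
\]
Summing over $q$,
\begin{equation}\label{meanE}
\la E\ra=J\Big(\frac{q_0}{\nu}+\sum_{n=1}^{q_0-1}n^{-\alpha}\Big).
\end{equation}
Table~\ref{tab} lists the resulting orders of magnitude. \emph{The energy is asymptotically Gaussian if and only if $\alpha\le1$.} In particular it is Gaussian throughout $\frac12<\alpha\le1$, where independent modes give a non-Gaussian law. For $0\le\alpha\le\frac12$, independent modes give the right shape but underestimate the variance by a divergent factor.

\begin{table}
\caption{Orders of magnitude as $q_0\to\infty$ at fixed $r$. The last column is the variance of independent exponential modes with the same temperatures.}
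\label{tab}
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\la E\ra$ and $\sigma^2$ & $\sum_qT_q^2$\\
\hline
$\alpha<0$ & $q_0$ & $q_0$\\
$\alpha=0$ & $q_0/\ln q_0$ & $q_0/\ln^2q_0$\\
$0<\alpha<1/2$ & $q_0^{1-\alpha}$ & $q_0^{1-2\alpha}$\\
$\alpha=1/2$ & $q_0^{1/2}$ & $\ln q_0$\\
$1/2<\alpha<1$ & $q_0^{1-\alpha}$ & $1$\\
$\alpha=1$ & $\ln q_0$ & $1$\\
$\alpha>1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{table}

The transition is continuous. For $\alpha>1$ the mean energy tends to $\zeta(\alpha)/[r^{-1}+\zeta(1+\alpha)]$, where $\zeta$ is the Riemann zeta function. By (\ref{rate}), the limiting skewness is then $O((\alpha-1)^{1/2})$ as $\alpha\to1^+$. At $\alpha=1$ the skewness is $O((\ln q_0)^{-1/2})$. Since $T_1\le r\zeta(2)$ for $\alpha\ge1$, both orders are exact, with a positive sign, when $r$ is small enough.

We now turn to the non-Gaussian limit itself and to other geometries. Consider an infinite connected network in which each mode has finitely many neighbors, and fix $r$. We keep a finite connected set $\Lambda$, redirect to the sink every link that leaves $\Lambda$, and add any further damping $\nu_i'\ge0$. An \emph{inviscid limit} is any sequence in which $\Lambda$ increases to the whole network and $\nu_i'\to0$ for each fixed $i$. The cut-off used above and a vanishing viscosity, $\nu'_q=\nu_0q^2$, are both of this type.

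In such a limit $T_i\le T_i^*$ and $T_i\to T_i^*$, where $T_i^*$ is the probability that the undamped walk on the infinite network reaches the reservoir. We call the walk with neither damping nor reservoir the free walk, and denote its generator by $L_{\rm f}$. It is said to explode if it leaves every finite set within a finite time.

\emph{(i) If the free walk does not explode, $x$ becomes Gaussian in every inviscid limit.}

By (\ref{clt}) it suffices to show that $\sigma\to\infty$. If $T_1^*=1$, then Eq.~(\ref{mean}) and connectedness force $T_i^*=1$ everywhere, and the first sum in (\ref{low}) diverges. Otherwise $g_1\ge r(1-T_1^*)^2>0$. The walk visits finitely many modes up to any time $s$, so $\liminf p_1(s)\ge1-T_1^*$ for every $s$. The second sum in (\ref{low}) then diverges, by Fatou's lemma.

\emph{(ii) Suppose that the mean explosion time is at most $\theta_*<\infty$ from every mode. Then $E$ converges, with its first three moments, to a variable $E_*$ that is the same for all inviscid limits. Its rescaled law is not Gaussian, not a generalized Gumbel law, and not a $1/f^{\beta}$ law for any finite $\beta$.}

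Indeed $\la E\ra=r\theta_1\le r\theta_*$. Use the same clocks and random fractions for all $\Lambda$. By Eq.~(\ref{dual}), enlarging $\Lambda$ increases $u$, and hence $E=S(\infty)$, while extra damping decreases them. For $\nu'=0$ the energy therefore increases to a limit $E_*$, of mean $\sum_iT_i^*\le r\theta_*$. In any other inviscid limit $E\le E_*$ and $\la E\ra\to\la E_*\ra$, so $E\to E_*$ in mean. The bounds (\ref{var}) and (\ref{skew}) keep $\la E^3\ra$ bounded. Thus $\la E_*^3\ra$ is finite, and the first three moments converge by domination. The limiting variance is positive by (\ref{low}).

The rescaled limit is bounded below. This excludes the Gaussian and generalized Gumbel laws, and the $1/f^\beta$ laws with $\beta\le1$, none of which has a lower edge. For $\beta>1$ we compare left tails. The reservoir clock is silent during the last $2n\theta_*$ units of time with probability $e^{-2nr\theta_*/a}$. Without the reservoir, the walk survives each period $2\theta_*$ with probability at most $\frac12$. On this event the mean energy is therefore at most $2^{-n}\la E_*\ra$. Markov's inequality gives, after passing to the limit,
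\[
\mathrm{Prob}\big(E_*\le2^{1-n}\la E_*\ra\big)\ge\tfrac12e^{-2nr\theta_*/a}.
\]
So $\mathrm{Prob}(E_*\le\eta)$ is bounded below by a power of $\eta$ as $\eta\to0$. The $1/f^\beta$ variable $\sum_qX_q/q^\beta$, with independent unit exponentials $X_q$, also has its lower edge at $0$. If the two rescaled laws agreed, the two variables would thus be proportional in law. But the sum is below $\eta$ with probability at most $(n!)^\beta\eta^n$ for every $n$, a contradiction.

We apply (i) and (ii) to wave vectors $\mathbf q\in\mathbb Z^d\setminus\{0\}$ of modulus $q$, or to the positive integers if $d=1$. We consider two kinds of couplings, each with an exponent $z$ such that the turnover rate at wavenumber $q$ scales as $q^z$. Local couplings link nearest neighbors, with
\begin{equation}\label{local}
c_{\mathbf{qq}'}=\min(q,q')^{1+\alpha},\qquad z=\alpha-1 .
\end{equation}
Shell couplings, as in Ref.~\cite{BH}, link all pairs with $1/\lambda<q'/q<\lambda$, where $\lambda>2$ ensures connectedness:
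\begin{equation}\label{shell}
c_{\mathbf{qq}'}=(qq')^{\alpha/2},\qquad z=\alpha+d .
\end{equation}
Put $\tau=d+z$. In both cases, as $q\to\infty$,
\begin{equation}\label{lyap}
L_{\rm f}\,q^{-\delta}=[\omega(\delta)+o(1)]\,q^{z-\delta},
\end{equation}
where $\omega(\delta)$ has the sign of $\delta(\delta-\tau)$. For (\ref{local}), Taylor expansion gives the leading term $\nabla\cdot(q^{1+\alpha}\nabla q^{-\delta})$, so $\omega=\delta(\delta-\tau)$. For (\ref{shell}), the sum over $\mathbf q'$ is a Riemann sum. With $q'=qe^{\pm t}$, it gives $\omega$ as a positive multiple of
\[
\int_0^{\ln\lambda}\Big[\cosh\Big(\frac{\tau t}2-\delta t\Big)-\cosh\frac{\tau t}2\Big]dt .
\]

If $z\le0$, Eq.~(\ref{lyap}) with $\delta=-1$ gives $L_{\rm f}\,q\le\mathrm{const}\times q$. The mean of $q$ for the walk stopped on leaving a finite set then grows at most exponentially, uniformly in that set. The walk does not explode, and (i) applies.

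If $z>0$, the function $f=q^{-z}\le1$ satisfies $L_{\rm f}f\le-w$ outside a finite set $F$, for some $w>0$. By optional stopping, the mean time to reach $F$ or explode is at most $1/w$. The probability of ever reaching $F$ from $\mathbf q$ is at most $f(\mathbf q)/\min_Ff$. Choose $\mathbf q_*$ where this ratio is at most $\frac12$. From $\mathbf q_*$ the walk explodes within time $4/w$ with probability at least $\frac14$. From $F$ it reaches $\mathbf q_*$ within unit time with a probability bounded below. Hence it explodes within time $1+6/w$ with a probability bounded below, uniformly in the starting point. The mean explosion time is then bounded, and (ii) applies.

Finally, for $\tau>0$ the spectrum is
\begin{equation}\label{spec}
T^*_{\mathbf q}=q^{-\tau+o(1)} .
\end{equation}
Indeed $T^*_{\mathbf q}$ is comparable to the probability of reaching any fixed finite set containing the forced mode. Optional stopping with Eq.~(\ref{lyap}) bounds this probability above by a multiple of $q^{-\delta}$ if $0<\delta<\tau$, and below by $q^{-\delta}$ if $\delta>\tau$.

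In summary, \emph{for both kinds of couplings, every rule and every inviscid limit, the energy is Gaussian if $\tau\le d$ and non-Gaussian if $\tau>d$}. At a given spectral exponent $\tau$, the upper critical dimension is $\tau$. It replaces the value $\tau+\frac12$ suggested in Ref.~\cite{BH}.

\section{Stochastic model with non-linear transfer}

The model simulated in Ref.~\cite{BH} lies outside the class (\ref{rule}), because its rates are proportional to the energy of the emitting mode. It has modes $q=1,\dots,q_{\max}$ with shell links, for which we keep $\lambda>2$. The rates are $D_0(qq')^{\alpha/2}\ve_q$ for transfer, $\nu_0q^2\ve_q$ for dissipation and $\ve_1$ for return to the reservoir. We read these as total rates, with the emitted amount uniform on $(0,\ve_q)$. This reading satisfies the detailed balance required there. Amounts $\mu$ are injected into mode $1$ at rate $e^{-\mu}d\mu$.

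Take $0<D_0,\nu_0\le1$, and $q_{\max}\ge(D_0/\nu_0)^2$ so that energy does not pile up at the cut-off. \emph{For every $\alpha>0$, in any steady state of finite variance, $x$ is bounded below by a constant that depends only on $\alpha$ and $\lambda$.} No limit of such steady states is Gaussian, even for $0<\alpha\le\frac12$, and none is Gumbel. In this section $C$ may depend on $\alpha$ and $\lambda$.

To prove this, divide all rates by $D_0$. The couplings become (\ref{shell}) with $d=1$, while $r=1/D_0\ge1$ and $\nu_q=\nu_0q^2/D_0$. The mean power sent from $q$ to $q'$ is $c_{qq'}m_q$, with $m_q=\frac12\la\ve_q^2\ra$. The energy balance of mode $q$ is therefore the linear equation
\begin{equation}
(Lm)_q=-r_q ,
\end{equation}
and in particular $0\le m_q\le1$.

Choose $\delta$ with $\max(2,\alpha+\frac32)<\delta<\alpha+2=\tau$. By Eq.~(\ref{lyap}), $L_{\rm f}\,q^{-\delta}\le0$ outside a fixed finite set containing mode $1$. Removing the links beyond $q_{\max}$ changes this expression only for $q>q_{\max}/\lambda$, and by at most $Cq_{\max}^{1+\alpha-\delta}\le Cq_{\max}^{-1/2}$. In that range $\nu_q\ge q_{\max}^{3/2}/\lambda^2$. For a large enough constant $C$, the function $f=q^{-\delta}+Cq_{\max}^{-2}$ thus satisfies $Lf\le0$ outside the finite set. The maximum principle gives $m_q\le C(q^{-\delta}+q_{\max}^{-2})$. As $\delta>2$,
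\begin{equation}
\la E\ra\le\sum_q\sqrt{2m_q}\le E_{\max},
\end{equation}
where $E_{\max}$ depends only on $\alpha$ and $\lambda$.

It remains to bound the variance below. Let $\ell=E_{\max}+1$ and $P=\mathrm{Prob}(\ve_1\ge\ell)$. From above $\ell$, the energy $\ve_1$ falls below $\ell$ at rate $\ell\,(r+\nu_1+\sum_{q'}c_{1q'})\le Cr\ell$. From below, injection alone takes it above $\ell$ at rate at least $re^{-\ell}$. The two crossing currents are equal in a steady state, so $C\ell P\ge e^{-\ell}(1-P)$, and $P$ is bounded below. Since $E\ge\ve_1$, we have $\sigma^2\ge P$. Hence $x\ge-E_{\max}/\sqrt P$, as claimed.

\section{Discussion}

The capacity criterion has a simple interpretation. The energy present at a given moment was injected, in portions of order $T_0$, over a residence time $\la E\ra/J$. The number of such portions is $\la E\ra/T_0$, and Eqs.~(\ref{chain}) and (\ref{rate}) have the form expected for that many independent contributions. A portion that has spread over many cold modes still counts in the total energy with its full weight. The independent-mode approximation averages its fluctuation away, and so finds a bounded variance for $\frac12<\alpha\le1$. The diffusive cascade thus has two distinct thresholds. The flux remains non-zero for $\alpha>0$, whereas the residence time remains finite, and the energy non-Gaussian, only for $\alpha>1$.

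There is no conflict with the known factorized models. The exact Gumbel law of Ref.~\cite{Bertin05} arises with one-way transfer and a dissipation of fixed strength at every site. The model of Ref.~\cite{Dauchot} moves fixed quanta of energy. Our results also leave room for Gumbel-like fits to finite systems. At $\alpha=1$ and weak coupling the skewness decays only as $(\ln q_0)^{-1/2}$, which would be hard to distinguish from a constant over an accessible range of scales.

Some questions remain open. We have no closed form for the law of $E_*$, and the lower bound on the skewness requires weak coupling to the reservoir. For the non-linear model we have shown that no Gaussian limit occurs for $\alpha>0$, but we have not determined its behavior for $\alpha\le0$.

To conclude, the transition proposed in Ref.~\cite{BH} exists in interacting cascades, and for the whole class (\ref{rule}) its position is now known exactly. It occurs where the capacity of the cascade becomes finite, independently of the exchange rule and of the way the dissipation is removed.

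\end{document}
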